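\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Persistence diagrams of random triangular matrices\\ via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take an infinite lower triangular matrix over a finite field, with independent
uniform entries on and below the diagonal. M\'esz\'aros determined the law of its
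verbose persistence diagram, the limiting frequencies of the lifetimes, and the
fluctuations of the persistent Betti numbers. We give short proofs of all three
theorems. The law of the diagram is read off from the dimension of a sum of two
subspaces, and the two limit theorems come from diagonal blocks of the matrix. The
proofs are elementary and self-contained. They include a proof of the limit theorem
for the corank, which the original argument quotes from work of Van Peski.
\end{abstract}

\section{Introduction}

Let $\F$ be the field with $q$ elements, and let $e_1,e_2,\dots$ be the standard
basis of the space of finitely supported sequences over $\F$. Put
$Z_n=\Span(e_1,\dots,e_n)$. Choose independent vectors $z_1,z_2,\dots$, with $z_j$
uniform in $Z_j$. They are the rows of a random infinite lower triangular matrix
$L$. Put
\[B_n=\Span(z_1,\dots,z_n)\subseteq Z_n,\qquad Z_0=B_0=\{0\}.\]
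We write $L[i,j]$ for the diagonal block of $L$ with rows and columns $i,\dots,j$.
The block $L_n=L[1,n]$ has corank
\[N_n=\dim\ker L_n=n-\dim B_n,\qquad N_0=0.\]

The relative position of the sequences $(Z_n)$ and $(B_n)$ is recorded by a subset of
$\overline{\Delta}_{\Z}=\{(b,d)\in\Z^2\,:\,1\le b\le d\}$.

\begin{lemma}\label{lemdef}
For every $L$, exactly one set $\cP\subset\overline{\Delta}_{\Z}$ satisfies
\begin{equation}\label{eqdef}
|\cP\cap([1,r]\times[1,s])|=\dim (Z_r\cap B_s)\qquad\text{for all }r,s\ge1.
\end{equation}
\end{lemma}

This set is the \textbf{verbose persistence diagram}. It agrees with the diagram
defined by M\'esz\'aros~\cite[Lemma 1]{M}, since \eqref{eqdef} is one of the defining
properties there. A point $(b,d)\in\cP$ has birth time $b$, death time $d$ and
lifetime $d-b$. The \textbf{persistent Betti numbers} are
\[\beta^{r,s}=\dim\frac{Z_r}{Z_r\cap B_s}.\]
See \cite[Section 2]{M} for the topological background. We now state the three
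theorems of \cite{M}, keeping their numbering.

Call $S\subset\overline{\Delta}_{\Z}\cap[1,n]^2$ admissible if its points have
distinct first coordinates and distinct second coordinates. For $1\le j\le n$, let
$b_j(S)=b$ if $(b,j)\in S$, and let $b_j(S)=0$ if $S$ has no such point. Put
\[\Sigma(S)=\sum_{j=1}^n b_j(S),\qquad
\inv(S)=|\{(i,j)\,:\,1\le i<j\le n,\ b_i(S)>b_j(S)\}|.\]
(In \cite{M}, missing values are denoted by $-\infty$ and left out of the sum. This
gives the same two statistics.)

\begin{theorem}\label{thmlaw}\hfill
\begin{enumerate}[(a)]
\item The set $\cP\cap[1,n]^2$ is always admissible.
\item Every admissible $S\subset\overline{\Delta}_{\Z}\cap[1,n]^2$ occurs with
probability
\[\PP(\cP\cap[1,n]^2=S)=\left(\frac{q-1}{q}\right)^{|S|}
q^{\Sigma(S)+\inv(S)-\binom{n+1}{2}}.\]
\end{enumerate}
\end{theorem}

For the second theorem, take independent positive integer valued random variables
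$G,Y_1,Y_2,\dots$ with the geometric laws
\[\PP(G>h)=q^{-h},\qquad \PP(Y_i>h)=(1-q^{-i})^h\qquad(h=0,1,2,\dots).\]

\begin{theorem}\label{thmlife}
Put $X=Y_1+\dots+Y_{G-1}$. Almost surely, for every integer $k\ge0$,
\[\lim_{n\to\infty}\frac{|\{(b,d)\in\cP\cap[1,n]^2\,:\,d-b=k\}|}{n}=\PP(X=k).\]
\end{theorem}

The third theorem involves two families of distributions. Let
$Q_m=\prod_{i=1}^m(1-q^{-i})$ for $0\le m\le\infty$. For an integer $u\ge0$ and a
real $\zeta$, define the laws of $J_u$ and $\cL_\zeta$ by
\begin{align}
\PP(J_u=k)&=q^{-k(k+u)}\frac{Q_\infty}{Q_kQ_{k+u}}&&(k\ge0),\label{eqJ}\\
\PP(\cL_\zeta=x)&=\frac1{Q_\infty}\sum_{m=0}^\infty
\frac{(-1)^mq^{-\binom m2}}{Q_m}\exp\left(-q^{m-x-1-\zeta}\right)&&(x\in\Z).
\label{eqL}
\end{align}
Thus $\cL_\zeta$ is the variable denoted by $\cL_{1,q^{-1},q^{-1-\zeta}}$
in~\cite{M}. We use $\{x\}$ for the fractional part of $x$, $\lfloor x\rceil$ for
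$\lfloor x+1/2\rfloor$, and $\Rightarrow$ for convergence in distribution.

\begin{theorem}\label{thmfluc}
Let $r_n\to\infty$ and $t_n\ge0$ be integers, and suppose that
$\{-\log_q r_n\}\to\zeta$. Write $\beta_n=\beta^{r_n,r_n+t_n}$ and
$c_n=\lfloor\log_q r_n+\zeta\rceil$. Below, $\cL,\cL',D,J_0,J_1,\dots$ are
independent, and $\cL,\cL',D$ are distributed as $\cL_\zeta,\cL_{\zeta'},N_t$,
respectively.
\begin{enumerate}[(1)]
\item If $t_n=t$ is constant, then $\beta_n-c_n\Rightarrow\cL-D$.
\item If $t_n\to\infty$, $t_n/r_n\to0$ and $\{-\log_q t_n\}\to\zeta'$, then
\[\beta_n-\left(c_n-\lfloor\log_q t_n+\zeta'\rceil\right)\Rightarrow\cL-\cL'.\]
\item If $\log_q(t_n/r_n)\to\gamma\in\mathbb{R}$, then with $\zeta'=\{\zeta-\gamma\}$
and $\cJ=\gamma+\zeta'-\zeta+\cL'-\cL$,
\[\beta_n\Rightarrow\max(0,-\cJ)+J_{|\cJ|}.\]
\item If $t_n/r_n\to\infty$, then $\PP(\beta_n=0)\to1$.
\end{enumerate}
\end{theorem}

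The proofs in \cite{M} encode the diagram in an auxiliary array of zeros and ones.
They show that a coin tossing algorithm samples this array, rearrange the algorithm
into three phases, and analyze Markov chains derived from it. Theorem~\ref{thmfluc}
also relies on Van Peski's limit theorem for the corank~\cite{VP}. That result is part
of a more general theorem on Jordan forms, proved with Hall--Littlewood processes and
contour integrals.

We need neither the array nor the algorithms, and we use no result of \cite{M} or
\cite{VP} without proof. For Theorem~\ref{thmlaw}, the rows that produce a given birth
time form a subspace with a hyperplane removed, so they can be counted at once. For
Theorem~\ref{thmlife}, the event that a lifetime is at most $k$ depends on one
diagonal block of size $k+1$, so the strong law for i.i.d.\ variables applies. For
Theorem~\ref{thmfluc}, we cut $L$ into four blocks and pass to the limit in two exact
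formulas.

Several ingredients come from earlier work. Revealing the rows one at a time and using
the jump times of the corank follow \cite{M}, and our formula \eqref{eqdim} is
equivalent to a recursion for projections in \cite[Section 3.1]{M}. The reduction of
Theorem~\ref{thmfluc} to a rectangular matrix of random size is \cite[Lemma 14]{M}; we
prove it directly by linear algebra and then conclude as in \cite{M}. The process
$N_n+1$ is the approximate counter of Morris~\cite{Morris} in base $q$. The exact
formula \eqref{eqexact} for its law, and the derivation by partial fractions, go back
to Flajolet~\cite{F}. This identification is what makes \cite{VP} unnecessary here.

Theorem~\ref{thmlaw} is also close to rook theory. Extending work of
Solomon~\cite{S}, Haglund~\cite[proof of Theorem 1]{H} used row and column elimination
to count the matrices on a Ferrers board with prescribed pivots. One can deduce
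Theorem~\ref{thmlaw} from his count by identifying the pivots with the points of
$\cP$, as in the pairing lemma of Cohen-Steiner, Edelsbrunner and Morozov~\cite{CEM},
and then converting his rook statistic into $\Sigma(S)+\inv(S)$. The count below needs
no elimination and no conversion: this exponent appears directly as a sum of
dimensions.

\section{The proof of Lemma~\ref{lemdef} and a dimension formula}

For $j\ge1$, define
\[b_j=\min\{r\ge0\,:\,z_j\in Z_r+B_{j-1}\}.\]
Then $0\le b_j\le j$, and $b_j$ depends only on $z_1,\dots,z_j$. Start from $Z_r$ and
adjoin $z_1,\dots,z_s$ in this order. The vector $z_j$ raises the dimension exactly
when $b_j>r$. Hence
\begin{equation}\label{eqdim}
\dim(Z_r+B_s)=r+|\{j\le s\,:\,b_j>r\}|\qquad(r,s\ge0).
\end{equation}
The case $r=0$ gives $\dim B_s$, and therefore
\[\dim(Z_r\cap B_s)=r+\dim B_s-\dim(Z_r+B_s)=|\{j\le s\,:\,1\le b_j\le r\}|.\]
So the set
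\[\cP=\{(b_j,j)\,:\,b_j\ge1\}\]
satisfies \eqref{eqdef}. It is the only such set, because the counts in \eqref{eqdef}
determine the indicator of each point by inclusion--exclusion.\qed

\section{The proof of Theorem~\ref{thmlaw}}

The points of $\cP$ have distinct death times by construction. They have distinct
birth times because, by \eqref{eqdim}, for all $i\ge1$ and $s\geq 0$,
\begin{equation}\label{eqbirth}
0\le\dim(Z_i+B_s)-\dim(Z_{i-1}+B_s)=1-|\{j\le s\,:\,b_j=i\}|.
\end{equation}
This proves part (a).

For part (b), write $a_j=b_j(S)$ and $I_j=|\{i<j\,:\,a_i>a_j\}|$. We count the
matrices $L_n$ with $b_j=a_j$ for all $j\le n$. Suppose that $z_1,\dots,z_{j-1}$ have
been chosen with $b_i=a_i$ for $i<j$. By \eqref{eqdim}, the subspace
$W=Z_{a_j}+B_{j-1}$ of $Z_j$ has dimension $a_j+I_j$.
\begin{itemize}
\item If $a_j=0$, then $b_j=a_j$ means $z_j\in W$. There are $q^{a_j+I_j}$ such rows.
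\item If $a_j>0$, then $b_j=a_j$ means $z_j\in W\setminus(Z_{a_j-1}+B_{j-1})$. No
earlier $a_i$ equals $a_j$, so by \eqref{eqdim} the removed subspace has dimension
$a_j-1+I_j$. There are $\frac{q-1}{q}\,q^{a_j+I_j}$ such rows.
\end{itemize}
The product of these numbers over $j\le n$ is
$\left(\frac{q-1}{q}\right)^{|S|}q^{\Sigma(S)+\inv(S)}$, and $L_n$ takes
$q^{\binom{n+1}2}$ equally likely values.\qed

\section{Lifetimes and diagonal blocks -- The proof of Theorem~\ref{thmlife}}
\label{seclife}

Condition on the first $n$ rows. We have $N_{n+1}=N_n+1$ if $z_{n+1}\in B_n$, which
has probability $q^{-N_n-1}$, and $N_{n+1}=N_n$ otherwise. Thus the times
$T_k=\min\{n\,:\,N_n=k\}$ satisfy
\begin{equation}\label{eqT}
(T_k)_{k\ge0}\ \text{ has the same law as }\ (Y_1+\dots+Y_k)_{k\ge0}.
\end{equation}
Taking $G$ independent of $L$, we obtain for every $k\ge0$ that
\begin{equation}\label{eqX}
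\PP(X>k)=\PP(T_{G-1}>k)=\PP(G>N_k+1)=\E\,q^{-N_k-1}.
\end{equation}

Let $d_i\ge i$ be the death time of the point of $\cP$ born at $i$, and let
$d_i=\infty$ if there is no such point. By \eqref{eqbirth}, $d_i\le s$ if and only if
$e_i\in Z_{i-1}+B_s$. Working modulo $Z_{i-1}$ erases the first $i-1$ columns of $L$,
and this turns the first $i-1$ rows into zero. Consequently,
\begin{equation}\label{eqlocal}
d_i-i\le k\quad\Longleftrightarrow\quad
(1,0,\dots,0)\text{ is in the row space of }L[i,i+k].
\end{equation}
The right side says that some linear functional is $1$ on the first column of the
block and $0$ on the others. So it fails exactly when the first column lies in the span
of the others. That span has codimension $1+\dim\ker L[i+1,i+k]$ in $\F^{k+1}$, and the
first column is uniform and independent of it. By \eqref{eqX},
\begin{equation}\label{eqtail}
\PP(d_i-i>k)=\E\,q^{-N_k-1}=\PP(X>k).
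\end{equation}

As $i$ runs through a residue class modulo $k+1$, the blocks in \eqref{eqlocal} are
disjoint, hence i.i.d. Apply the strong law of large numbers to each class. Almost
surely, for all $k\ge0$,
\[\frac1n|\{i\le n\,:\,d_i-i\le k\}|\to\PP(X\le k).\]
Taking differences in $k$ gives $\frac1n|\{i\le n\,:\,d_i-i=k\}|\to\PP(X=k)$. The count
in Theorem~\ref{thmlife} is the same count restricted to $i\le n-k$, so it differs by
at most $k$.\qed

\begin{remark}
The basis in \cite[Lemma 1]{M} is not needed for our proofs, but it is easy to recover.
For $p=(b,d)\in\cP$, choose $v_p\in Z_b\cap(z_d+B_{d-1})$. The minimality of $b=b_d$
gives $v_p\notin Z_{b-1}+B_{d-1}$, so $v_p\in Z_b\setminus Z_{b-1}$ and
$v_p\in B_d\setminus B_{d-1}$. These vectors are linearly independent, since their
death times are distinct. By \eqref{eqdef}, those with $b\le r$ and $d\le s$ form a
basis of $Z_r\cap B_s$. By \eqref{eqtail}, almost surely every $d_i$ is finite, and
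then the $r$ vectors with $b\le r$ form a basis of $Z_r$.
\end{remark}

\section{Two exact formulas -- The proof of Theorem~\ref{thmfluc}}

The first formula describes $\beta^{r,r+t}$ given the coranks of two diagonal blocks.

\begin{lemma}\label{lemblock}
Let $r\ge1$ and $t\ge0$. Let $K$ and $K'$ be the coranks of $L_r$ and
$L'=L[r+1,r+t]$, and put $m=\min(K,K')$ and $u=|K'-K|$. Then
\[\beta^{r,r+t}=\max(0,K-K')+R,\]
where $0\le R\le m$ and
\begin{equation}\label{eqR}
\PP(R=k\mid K,K')=q^{-k(k+u)}\frac{Q_mQ_{m+u}}{Q_{m-k}Q_kQ_{k+u}}\qquad(0\le k\le m).
\end{equation}
\end{lemma}

\begin{proof}
Write
\[L_{r+t}=\begin{pmatrix}L_r&0\\ C&L'\end{pmatrix}\]
and condition on $L_r$ and $L'$. The matrix $C$ remains uniform. The elements of
$B_{r+t}$ are the vectors $(vL_r+yC,\,yL')$ with $v\in\F^r$ and $y\in\F^t$, and such a
vector is in $Z_r$ exactly when $yL'=0$. Fix a basis $y_1,\dots,y_{K'}$ of the
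solutions of $yL'=0$. Identifying $Z_r$ with $\F^r$, we get
\[Z_r\cap B_{r+t}=B_r+\Span(y_1C,\dots,y_{K'}C).\]
Since the $y_i$ are linearly independent, the vectors $y_iC$ are i.i.d.\ uniform in
$Z_r$. Their images in $Z_r/B_r\cong\F^K$ are therefore the rows of a uniform
$K'\times K$ matrix $H$, and $\beta^{r,r+t}=K-\rank H$. Thus $R=m-\rank H$.

Now \eqref{eqR} is the classical rank formula, which we derive for completeness. After
transposing if necessary, $H$ is a uniform linear map $\F^m\to\F^{m+u}$, and $R$ is the
dimension of its kernel. The space $\F^m$ has $q^{k(m-k)}Q_m/(Q_kQ_{m-k})$ subspaces of
dimension $k$. The map vanishes on a given one with probability $q^{-k(m+u)}$.
Independently, it is injective on a fixed complement with probability
$\prod_{i=0}^{m-k-1}(1-q^{i-m-u})=Q_{m+u}/Q_{k+u}$. The product of these three numbers
is \eqref{eqR}.
\end{proof}

The second formula, \eqref{eqexact} below, gives the law of the coranks themselves. We
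use it to prove the limit theorem for $N_n$.

\begin{lemma}\label{lemcorank}\hfill
\begin{enumerate}[(a)]
\item The sequence $(N_n-\log_q n)_{n\ge1}$ is tight.
\item If $n_i\to\infty$ and $h_i$ are integers with
$h_i-\log_q n_i\to\zeta\in\mathbb{R}$, then $N_{n_i}-h_i\Rightarrow\cL_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$, \eqref{eqT} and Markov's inequality give
\[\PP(N_n\ge k)\le\PP(Y_k\le n)\le nq^{-k},\qquad
\PP(N_n<k)=\PP(T_k>n)\le\frac{q+\dots+q^k}{n}\le\frac{2q^k}{n}.\]
This proves (a).

For $k\ge0$, the event $N_n=k$ means $T_k\le n<T_{k+1}$. Hence, by \eqref{eqT},
\[\sum_{n\ge0}\PP(N_n=k)w^n
=\left(\prod_{i=1}^k\E\,w^{Y_i}\right)\sum_{h\ge0}\PP(Y_{k+1}>h)w^h
=\frac{w^k\prod_{i=1}^kq^{-i}}{\prod_{i=1}^{k+1}\left(1-(1-q^{-i})w\right)}.\]
The poles are simple, and the numerator has smaller degree than the denominator.
Expanding in partial fractions gives
\[\PP(N_n=k)=\sum_{j=1}^{k+1}(1-q^{-j})^n
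\prod_{i=1}^{j-1}\frac{q^{-i}}{q^{-i}-q^{-j}}
\prod_{i=j+1}^{k+1}\frac{q^{1-i}}{q^{-i}-q^{-j}}.\]
With $m=k+1-j$, the first product is $1/Q_{k-m}$ and the second is
$(-1)^mq^{-\binom m2}/Q_m$. Thus
\begin{equation}\label{eqexact}
\PP(N_n=k)=\sum_{m=0}^k\frac{(-1)^mq^{-\binom m2}}{Q_mQ_{k-m}}
\left(1-q^{m-k-1}\right)^n.
\end{equation}
Fix $x\in\Z$, and take $n=n_i$ and $k=h_i+x$. For each fixed $m$, we have
$Q_{k-m}\to Q_\infty$ and $nq^{m-k-1}\to q^{m-x-1-\zeta}$. The $m$th term is at most
$q^{-\binom m2}/Q_\infty^2$ in absolute value. By dominated convergence,
\eqref{eqexact} tends to the right side of \eqref{eqL}. These limits sum to one over
$x$ by (a), and (b) follows.
\end{proof}

Apply Lemma~\ref{lemblock} with $r=r_n$ and $t=t_n$, denote the resulting variables by
$K_n,K_n',R_n$, and put $U_n=K_n'-K_n$. Then
\begin{equation}\label{eqbeta}
\beta_n=\max(0,-U_n)+R_n.
\end{equation}
The variables $K_n$ and $K_n'$ are independent, and they are distributed as $N_{r_n}$
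and $N_{t_n}$. The number $\log_q r_n+\{-\log_q r_n\}$ is an integer, so it equals
$c_n$ for large $n$. Hence $c_n-\log_q r_n\to\zeta$, and Lemma~\ref{lemcorank}(b) gives
\begin{equation}\label{eqK}
K_n-c_n\Rightarrow\cL.
\end{equation}

\medskip
\textbf{The proof of parts (1), (2) and (4) of Theorem~\ref{thmfluc}}

By Lemma~\ref{lemcorank}(a), and since $K_n'\le t$ in part (1), $U_n$ tends in
probability to $-\infty$ in parts (1) and (2), and to $+\infty$ in part (4). Formula
\eqref{eqR} gives
\[\PP(R_n=0\mid K_n,K_n')\ge Q_\infty/Q_{|U_n|},\]
so $\PP(R_n=0)\to1$ in all three cases. Part (4) now follows from \eqref{eqbeta}.

In parts (1) and (2), \eqref{eqbeta} shows that $\PP(\beta_n=K_n-K_n')\to1$. In part
(1), $K_n'$ has the law of $D$. In part (2), the argument for \eqref{eqK} gives
$K_n'-\lfloor\log_q t_n+\zeta'\rceil\Rightarrow\cL'$. Both claims follow from
\eqref{eqK} and the independence of $K_n$ and $K_n'$.

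\medskip
\textbf{The proof of part (3) of Theorem~\ref{thmfluc}}

The number $g=\gamma+\zeta'-\zeta$ is an integer, and $c_n+g-\log_q t_n\to\zeta'$. So
$K_n'-c_n-g\Rightarrow\cL'$ by Lemma~\ref{lemcorank}(b). Together with \eqref{eqK} and
independence, this shows that $U_n\Rightarrow\cJ$ and that $\min(K_n,K_n')\to\infty$ in
probability. For fixed $u$ and $k$, the right side of \eqref{eqR} tends to that of
\eqref{eqJ} as $m\to\infty$. Therefore, for all $x\in\Z$ and $k\ge0$,
\[\PP(U_n=x,\ R_n=k)\to\PP(\cJ=x)\,\PP(J_{|x|}=k).\]
In other words, $(U_n,R_n)\Rightarrow(\cJ,J_{|\cJ|})$, and \eqref{eqbeta} completes the
proof.\qed

\end{document}
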